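\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Thintro}{Theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\an}{\mathsf{e}}
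\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Products of singular random matrices]{The central limit problem for products of singular random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the log-norm of a product of i.i.d.\ matrices that are not assumed to be invertible. Such a product can come extremely close to zero, and the Central Limit Theorem fails already for a pair of $2\times2$ matrices.

Our only algebraic assumption is strong irreducibility of the products of minimal rank. Under it we prove, for every finitely supported step law and with no Diophantine condition, that the log-norm either has tight fluctuations or is asymptotically Gaussian along a set of times of logarithmic density one. For an arbitrary step law we show that all limit laws at a diverging scale are stable, and we replace the usual moment condition on the inverse by a necessary and sufficient condition for the Central Limit Theorem.

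The proofs combine a pivoting construction for singular matrices with a gap principle: the log-norms of the products of length at most $N$ of finitely many matrices occupy a number of scales that is bounded independently of $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notations and motivation}

Fix a local field $\KK$ and give $E=\KK^d$ its Euclidean, Hermitian or maximum norm. Let $\nu$ be a probability measure on $\End(E)$ and let $(\gamma_n)_{n\ge0}\sim\nu^{\otimes\NN}$. We keep the notation of P\'eneau \cite{Pen26}:
\[
\gamma_{m,n}=\gamma_m\cdots\gamma_{n-1},\qquad \overline\gamma_n=\gamma_{0,n},\qquad \kappa(g)=\log\|g\|,
\]
and $\Delta\kappa(g_1,\dots,g_k)=\kappa(g_1\cdots g_k)-\sum_i\kappa(g_i)\le0$. A word is a finite sequence of matrices. If $\tilde g$ is a word then $g$ is its product, and $\odot$ denotes concatenation. We write $\Gamma$ for the closed monoid generated by the support of $\nu$. Our object is the law of
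\[
S_n=\kappa(\overline\gamma_n).
\]

The law of large numbers for $S_n$ does not require invertibility \cite{FK60}. Its fluctuations are well understood for positive matrices \cite{Hen97,HH08} and for invertible matrices \cite{LP82,BQ16,Pen26,BM26}. In the invertible case a moment condition on $\gamma_0^{-1}$ limits the norm that can be lost in one step. For singular matrices this loss depends on how close a random vector comes to a kernel, and it can be heavy-tailed even when $\nu$ has two atoms. Since heavy tails produce stable laws \cite{Pen26}, one may ask which limit laws singular matrices produce.

Strong irreducibility on $E$ is not the right assumption for this question. A finite set of non-zero singular matrices never satisfies it, because the union of their images is invariant. We impose it only on the products of minimal rank.

\begin{Def}[Core]\label{def:core}
Let $r$ be the least integer such that $\PP(\rk\overline\gamma_n=r)>0$ for some $n\ge1$. An \textbf{anchor} is a matrix $\an$ with $\rk\an=\rk\an^2=r$ such that every neighbourhood $U$ of $\an$ satisfies $\PP(\overline\gamma_n\in U,\ \rk\overline\gamma_n=r)>0$ for some $n\ge1$. The \textbf{core} at $\an$ is the semi-group $\an\Gamma\an$, acting on $V=\im\an$.

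We say that $\nu$ has a \textbf{strongly irreducible core} if $r\ge1$ and, for some anchor, no orbit of a non-zero element of $V$ or of $V^*$ under the core lies in a finite union of proper subspaces.
\end{Def}

Anchors exist. Indeed, let $g,g'$ be independent copies of some $\overline\gamma_n$ conditioned to have rank $r$. Almost surely $gg'$ and $g'g$ have rank $r$, hence so does $(gg')^2$, and $gg'$ lies in the support of its own law. When $\nu$ is finitely supported, every product of rank $r$ is an anchor.

The condition $r\ge1$ says that the products almost surely do not vanish. The definition covers all strongly irreducible measures on $\GL(E)$, proximal or not, and the strongly irreducible and proximal measures on $\End(E)$ of \cite{Pen24}. It holds automatically when $r=1$. In particular it holds for every finite set of $2\times2$ matrices that contains a singular matrix and has no vanishing product. Some assumption of this kind is needed: there are invertible examples with a folded Gaussian limit \cite[Example~4.15]{BQ16}.

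Let $\Phi$ be the standard normal distribution function. We measure the distance from $S_n$ to the Gaussian laws by
\[
D_n=\inf_{a>0,\ b\in\RR}\ \sup_{t\in\RR}\,\bigl|\PP(S_n\le b+at)-\Phi(t)\bigr|.
\]
Our main result is the following.

\begin{Thintro}[Gaussian fluctuations for finitely many matrices]\label{th:finite}
Let $\nu$ be a finitely supported probability measure on $\End(E)$ with a strongly irreducible core, and let $m=d^2\cdot\#\operatorname{supp}\nu$.
\begin{enumerate}
\item Suppose that, for some $\lambda\in\RR$ and all $n$, every product of $n$ matrices of the support that has rank $r$ has spectral radius $e^{\lambda n}$. Then $(S_n-n\lambda)_n$ is tight.
\item Otherwise there is a constant $C$ with the following property. For every $x\ge3$ there are $n_1,\dots,n_{m+1}\in[1,+\infty]$ such that, for all $1\le n\le x$,
\begin{equation}\label{eq:main}
D_n\le C(\log x)^{m+2}\Biggl(n^{-1/12}+\sum_{j=1}^{m+1}\min\Bigl\{\frac n{n_j},\frac{n_j}n\Bigr\}^{1/2}\Biggr).
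\end{equation}
Consequently the set $\mathcal E=\{n\ge2: D_n>1/\log n\}$ satisfies
\begin{equation}\label{eq:density}
\sum_{n\in\mathcal E,\ n\le x}\frac1n=O(\log\log x),
\end{equation}
and if $(S_n-b_n)/a_n$ converges in law to a non-degenerate limit, for some $a_n>0$ and $b_n\in\RR$, then this limit is Gaussian.
\end{enumerate}
\end{Thintro}

Thus, up to time $x$, Gaussian behaviour can fail only within a polylogarithmic factor of boundedly many times. Nothing is assumed about the arithmetic of the entries, and the Lyapunov exponent may be $-\infty$. For algebraic or typical entries there are no exceptional times at all.

\begin{Cor}\label{cor:generic}
Let $\KK=\RR$. In each of the following cases there are $\lambda\in\RR$ and $\sigma>0$ such that $(S_n-n\lambda)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$.
\begin{enumerate}
\item The measure $\nu$ is as in Theorem \ref{th:finite}(2) and all entries are algebraic.
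\item We have $\nu=\sum_{i=1}^kp_i\delta_{A_i}$ with $k\ge2$ and all $p_i>0$, and $(A_1,\dots,A_k)$ lies outside a Lebesgue null subset, independent of $(p_i)$, of the manifold of tuples with prescribed ranks $r_1,\dots,r_k\in\{1,\dots,d\}$.
\end{enumerate}
\end{Cor}

The closest earlier result is due to Duarte, Dur\~aes, Graxinha and Klein \cite{DDGK}. By parameter elimination they proved the Central Limit Theorem for Lebesgue almost every tuple of real $2\times2$ matrices, some of rank one and the others of positive determinant. Corollary \ref{cor:generic} extends the i.i.d.\ case of their theorem to all dimensions and ranks, and Theorem \ref{th:finite} also describes the eliminated parameters.

The exceptional times do occur. Let $P=\mathrm{diag}(1,0)$ and let $R_\varphi$ be the rotation of angle $\varphi$. Take $\nu=\frac12(\delta_P+\delta_{R_\varphi})$, where
\[
\varphi=\frac\pi2\sum_{j\ge1}\frac1{q_j},\qquad q_1=2,\quad q_{j+1}=2^{4^{q_j}}.
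\]
Since $\varphi/\pi$ is irrational we have $r=1$, and the products $P$ and $PR_\varphi$ show that we are in case (2). Here $S_n=\sum\log|\cos k\varphi|$, with one term for each factor $PR_\varphi^kP$ of the word. There are about $n/2$ terms, and the successive $k$ are independent and geometric. Let $q=q_j$ and $2^{q+2}\le n\le2^{q+3}$. With probability tending to one, all the $k$ are less than $2q$. Each $k\ne q$ then contributes $O(\log q)$, while $k=q$ contributes $-t_j$, with $t_j\sim4^q\log2$. So $-S_n/t_j$ is asymptotically Poisson with mean $n2^{-q-2}\in[1,2]$, and $D_n$ stays away from $0$ on these ranges. Hence logarithmic density cannot be replaced by natural density in Theorem \ref{th:finite}.

\subsection{Limit laws for general step distributions}

Finiteness of the support is essential in Theorem \ref{th:finite}. Let $\gamma_n=PR_{\varphi_n}$, where $\cos\varphi_n=e^{-\tau_n}$ and the $\tau_n\ge0$ are i.i.d. Then $\|\gamma_n\|=1$ and $S_{n+1}=-(\tau_0+\dots+\tau_{n-1})$, so stable limits of every index occur. In \cite{Pen26} the limit law is that of the sums of the $\kappa(\gamma_n)$. This example shows that another scalar walk is needed for singular matrices. The next theorem provides one.

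\begin{Thintro}[Generalized Central Limit Theorem]\label{th:general}
Let $\nu$ be a probability measure on $\End(E)$ with a strongly irreducible core. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] There are $\lambda\in\RR$ and $\sigma\ge0$ such that $(S_n-n\lambda)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. If $\sigma=0$, then $(S_n-n\lambda)_n$ is tight.
\item[(b)] There are $\vartheta\in(0,1]$ and i.i.d.\ real variables $(y_i)$ of infinite variance such that
\[
\sup_{t\in\RR}\Bigl|\PP(S_n\le t)-\PP\Bigl(\sum_{0\le i<\lfloor\vartheta n\rfloor}y_i\le t\Bigr)\Bigr|\longrightarrow0,
\]
and $\sup_t\PP(|S_n-t|\le A\sqrt n)\to0$ for every $A$.
\end{enumerate}
In particular, every non-degenerate limit in law of $(S_n-b_n)/a_n$ with $a_n\to\infty$ is stable.
\end{Thintro}

On $\GL(E)$, Benoist and Quint \cite{BQ16} obtain the convergence in (a) from second moments of $\kappa(\gamma_0)$ and $\kappa(\gamma_0^{-1})$. In the proximal case, P\'eneau \cite[Theorem~2]{Pen26} weakens the latter condition to a first moment of $\kappa(\gamma_0)+\kappa(\gamma_0^{-1})$. The exact condition does not mention the inverse. Write $\kappa^+=\max\{\kappa,0\}$.

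\begin{Thintro}[Criterion for the Central Limit Theorem]\label{th:criterion}
Let $\nu$ have a strongly irreducible core and assume that $\EE(\kappa^+(\gamma_0)^2)<\infty$. Then case \textup{(a)} of Theorem \ref{th:general} holds if and only if
\begin{equation}\label{eq:qv}
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}(S_{k+1}-S_k)^2<\infty\quad\text{almost surely.}
\end{equation}
\end{Thintro}

\subsection{Regeneration and scales of norm-cancellation}

All three theorems rest on a decomposition of the sequence $(\gamma_n)$ into independent blocks between which the norm-cancellation is bounded.

\begin{Th}[Regeneration]\label{th:regen}
Let $\nu$ have a strongly irreducible core. There are a constant $C_0\ge1$ and a law $\mu$ on non-empty words, whose length has a finite exponential moment, with the following properties. Let $(\tilde h_i)_{i\ge-1}$ be independent words of lengths $L_i$, where $\tilde h_i\sim\mu$ for $i\ge0$ and $\tilde h_{-1}$ has the law $\mu$ biased by the length.
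\begin{enumerate}
\item\label{reg:law} Given these words, let $J$ be uniform in $\{0,\dots,L_{-1}-1\}$. Deleting the first $J$ letters of $\tilde h_{-1}\odot\tilde h_0\odot\tilde h_1\odot\cdots$ leaves a sequence of law $\nu^{\otimes\NN}$.
\item\label{reg:align} Almost surely, for all $-1\le i<j<k$, the matrix $h_{i,j}$ has rank $r$ and
\begin{equation}\label{eq:align}
-C_0\le\Delta\kappa(h_{i,j},h_{j,k})\le0.
\end{equation}
\item\label{reg:atoms} If $\nu$ is finitely supported, then for every word $\tilde g$ with letters in the support there is an atom $\tilde u\odot\tilde g\odot\tilde u'$ of $\mu$, where the lengths of $\tilde u$ and $\tilde u'$ are bounded independently of $\tilde g$.
\end{enumerate}
\end{Th}

Pivotal times were introduced by Gou\"ezel \cite{Gou22} for hyperbolic spaces. P\'eneau \cite{Pen24} adapted them to matrices and obtained a decomposition of this kind for measures that are strongly irreducible and proximal on $E$. Our proof uses their idea, the general position argument of Abels, Margulis and Soifer \cite{AMS95}, and a renewal argument modelled on that of Sznitman and Zerner \cite{SZ99}. Since our assumption is weaker, we give the construction in full.

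Theorem \ref{th:regen} says nothing about the law of $\kappa(h_0)$. For finitely supported $\nu$, the missing information comes from a deterministic statement.

\begin{Th}[Gap principle]\label{th:gap}
Consider a set of $k$ matrices of norm at most $1$, and let $m=kd^2$. There is $C$ such that for every integer $N\ge1$ one can find $\tau_0=1$ and $\tau_1,\dots,\tau_{m+1}\ge1$ for which every non-zero product $g$ of at most $N$ of these matrices satisfies
\[
1+|\kappa(g)|\in\bigcup_{j=0}^{m+1}\bigl[\tau_j,\ CN^{m+1}\tau_j\bigr].
\]
\end{Th}

The $\tau_j$ may be arbitrarily large; only their number is bounded. The blocks seen before time $x$ have length $O(\log x)$, so their log-norms fall in $m+2$ windows of polylogarithmic ratio. For most $n\le x$, each window is visited either very often or not at all before time $n$. This is a Lindeberg condition, and it leads to Theorem \ref{th:finite}.

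Section \ref{sec:pivot} proves Theorem \ref{th:regen}, and Section \ref{sec:blocks} studies the resulting almost additive process. Theorems \ref{th:general} and \ref{th:criterion} are proved in Section \ref{sec:gclt}. Section \ref{sec:finite} treats finitely supported measures. The letters $c,C$ denote positive constants that may change from line to line.

\section{Pivoting technique and regeneration}\label{sec:pivot}

In this section we prove Theorem \ref{th:regen}. We fix an anchor $\an$ whose core is strongly irreducible. Then $\an\in\Gamma$ and $E=V\oplus\ker\an$. Let $\an_0$ be the projection onto $V$ along $\ker\an$.

\subsection{Geometry of the core}

The image and kernel of a matrix of rank $r$ depend continuously on it. Hence there is $c_1>0$ such that all matrices $g$ of rank $r$ close enough to $\an$ satisfy
\begin{equation}\label{eq:H}
\|\an gv\|\ge c_1\|gv\|\quad\text{and}\quad\|fg\an\|\ge c_1\|fg\|\qquad(v\in E,\ f\in E^*).
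\end{equation}
Let $\cH$ be the set of all $g\in\Gamma$ that satisfy \eqref{eq:H}. Then $\an\in\cH$, $\cH\Gamma\cH\subset\cH$, and the elements of $\cH$ have rank at most $r$. Let $\Sigma\subset\widehat\cH$ be the closures of $\KK\an\Gamma\an$ and of $\KK\cH$. Both are semi-groups, and $z=\an_0z\an_0$ for $z\in\Sigma$. Let $p$ be the least rank of a non-zero element of $\Sigma$.

\begin{Lem}\label{lem:wedge}
For all $g\in\widehat\cH$ we have $c\|g\|^p\le\|\wedge^pg\|\le\|g\|^p$.
\end{Lem}

\begin{proof}
The upper bound always holds. On $\Sigma$ the lower bound follows from compactness of the unit sphere. For $g\in\cH$ we have $\|\an g\an\|\ge c_1^2\|g\|$, so
\[
c\|g\|^p\le\|\wedge^p(\an g\an)\|\le\|\an\|^{2p}\|\wedge^pg\|.
\]
This passes to scalar multiples and to limits.
\end{proof}

We call \emph{labels} the elements of $\{1,\dots,200r\}$.

\begin{Lem}\label{lem:schottky}
There are a projection $\Pi$ of rank $p$, a constant $\eps>0$, and non-zero matrices $z^-_\alpha,z^+_\beta\in\Sigma$ indexed by the labels, such that $z_\alpha^-\Pi=z_\alpha^-$, $\Pi z_\beta^+=z_\beta^+$, and:
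\begin{enumerate}
\item if $g\in\End(E)\cH$, fewer than $r$ labels $\alpha$ satisfy $\|gz^-_\alpha\|<\eps\|g\|$;
\item if $g\in\cH\,\End(E)$, fewer than $r$ labels $\beta$ satisfy $\|z^+_\beta g\|<\eps\|g\|$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $z\in\Sigma$ have rank $p$. By irreducibility there is $a\in\Sigma$ with $zaz\ne0$. Then $zaz$ has rank $p$, so $\varpi=za$ has the same image as $z$ and is injective on it. Let $\Pi$ be the projection onto $\im\varpi$ along $\ker\varpi$.

Fix a non-zero $v\in\im\varpi$. Its orbit is not contained in a finite union of proper subspaces of $V$. We can therefore choose $a_1,a_2,\dots\in\an\Gamma\an$ successively so that any $r$ of the vectors $a_\alpha v$ span $V$. Put $z^-_\alpha=a_\alpha\varpi$. For each set $I$ of $r$ labels, $g\mapsto\max_{\alpha\in I}\|gz_\alpha^-\|$ is a norm on $\End(E)\an_0$. For $g\in\End(E)\cH$ we have $gz_\alpha^-=g\an_0z_\alpha^-$, and \eqref{eq:H} gives $\|g\an_0\|\ge\|g\an\|/\|\an\|\ge c\|g\|$. Equivalence of norms proves (1). The same argument in $V^*$ gives matrices $z_\beta^+=\varpi b_\beta$ that satisfy (2).
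\end{proof}

Let $\eta>0$ be small. We say that $s$ \emph{imitates} $z$ if $s\in\cH$ and $\|ts-z\|\le\eta$ for some $t\in\KK$. Let $\cG\subset\cH$ be the semi-group generated by the matrices $s^+ws^-$ such that, for some labels $\alpha,\beta$,
\begin{equation}\label{eq:gen}
w\in\cH\setminus\{0\},\quad s^+\text{ imitates }z_\beta^+,\quad s^-\text{ imitates }z_\alpha^-,\quad\|z_\beta^+wz_\alpha^-\|\ge\eps^2\|w\|.
\end{equation}

\begin{Lem}\label{lem:pingpong}
If $\eta$ is small enough, there is $C_0\ge1$ such that the following hold.
\begin{enumerate}
\item We have $0\notin\cG$, and $\Delta\kappa(g,g')\ge-C_0$ for all $g,g'\in\cG$.
\item Let $g\in\cH$ and $g'\in\End(E)$ be non-zero, with $\|gz_\alpha^-\|\ge\eps\|g\|$ and $\|z_\beta^+g'\|\ge\eps\|g'\|$. If $s^-$ imitates $z^-_\alpha$ and $s^+$ imitates $z^+_\beta$, then $\Delta\kappa(g,s^-,s^+,g')\ge-C_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
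In this proof the constants do not depend on $\eta$.

(1) Take a generator as in \eqref{eq:gen} and rescale $w$ to have norm $1$. The matrix $z=z_\beta^+wz_\alpha^-\in\widehat\cH$ satisfies $z=\Pi z\Pi$ and $\eps^2\le\|z\|\le C$. So $\wedge^pz$ is a scalar multiple of the rank one projection $\wedge^p\Pi$, and by Lemma \ref{lem:wedge} the scalar has modulus at least $c$. Hence a multiple of $\wedge^p(s^+ws^-)$ lies within $C\eta$ of $\wedge^p\Pi$.

Let $u$ be a unit vector spanning $\im\wedge^p\Pi$. Write $v\in\wedge^pE$ as $v_1u+v'$ with $v'\in\ker\wedge^p\Pi$, and set $\cC_t=\{v\ne0:\|v'\|\le t|v_1|\}$. For small $\eta$, the map $A=\wedge^pg$ sends $\cC_1$ into $\cC_{1/2}$ when $g$ is a generator, and hence for every $g\in\cG$. In particular $g\ne0$.

Put $[A]=|(Au)_1|$. The linear form $v\mapsto(Av)_1$ does not vanish on $\cC_1$. This forces $|(Av')_1|\le[A]\,\|v'\|$ on $\ker\wedge^p\Pi$. Thus $\|Av\|\le3[A]\,|v_1|$ on $\cC_1$, and since $\cC_1$ contains a basis, $c[A]\le\|A\|\le C[A]$. Also $|(Av)_1|\ge\frac12[A]\,|v_1|$ on $\cC_{1/2}$. Taking $v=A'u$ with $A'=\wedge^pg'$ gives $[AA']\ge\frac12[A][A']$. We conclude with Lemma \ref{lem:wedge}.

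(2) Rescale $g$ and $g'$ to have norm $1$. The matrix $z=gz_\alpha^-\in\widehat\cH$ satisfies $z=z\Pi$, $\|z\|\le C$ and $\|\wedge^pz\|\ge c$. The matrices with these three properties form a compact set, and each is injective on $\im\Pi$. So $\|zv\|\ge c\|v\|$ on $\im\Pi$. As $z_\beta^+g'$ takes values in $\im\Pi$, we get $\|gz_\alpha^-z_\beta^+g'\|\ge c$. Replacing $z_\alpha^-$ and $z_\beta^+$ by matrices within distance $\eta$ changes this product by at most $C\eta$, and the claim follows.
\end{proof}

From now on $\eta$ and $C_0$ are fixed.

\subsection{Markers and syllables}\label{sec:markers}

Every $z\in\Sigma$ is imitated by $\overline\gamma_n$ with positive probability, for some $n$. Indeed $z$ is within $\eta/2$ of some $t\,\an g\an$ with $g\in\Gamma$. It suffices to concatenate three words whose products are close to $\an$, $g$ and $\an$, the first and last of rank $r$.

Let $\nu_\alpha^-$, $\nu_\beta^+$ and $\nu^0$ be measures of the form $\nu^{\otimes n}$, $n\ge1$, conditioned respectively on the product imitating $z_\alpha^-$, imitating $z_\beta^+$, and lying in $\cH$. The integer $n$ may differ from one measure to another. A \emph{marker} is a random word
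\[
\tilde o\odot\tilde s^-\odot\tilde s^+\odot\tilde o'
\]
together with two independent uniform labels $\alpha,\beta$. Given the labels, its four parts are independent with laws $\nu^0,\nu_\alpha^-,\nu_\beta^+,\nu^0$.

A marker followed by an independent $\nu^{\otimes\NN}$ sequence has a density with respect to $\nu^{\otimes\NN}$. This density is bounded by some $K$ and depends only on the first $\ell$ letters, for some $\ell$. Let $\mathfrak m$ be the law of the marker word and $q=1/(2K)$. There is then a law $\mathfrak f\ge\frac12\nu^{\otimes\ell}$ on words of length $\ell$ such that
\[
\nu^{\otimes\NN}=\bigl(q\,\mathfrak m+(1-q)\,\mathfrak f\bigr)\odot\nu^{\otimes\NN}.
\]
By iteration, $\nu^{\otimes\NN}$ is the law of a concatenation of independent pieces, each of which is a marker with probability $q$ and a \emph{filler} of law $\mathfrak f$ otherwise.

Cut this sequence between $\tilde s^-$ and $\tilde s^+$ in every marker, and discard the initial word. We obtain i.i.d.\ \emph{syllables}
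\[
\tilde x_t=\tilde s_t^+\odot\tilde u_t\odot\tilde s_t^-\qquad(t\ge0),
\]
with labels $\beta_t$ and $\alpha_t$. The variables $(\beta_t,\tilde s_t^+)$, $\tilde u_t$ and $(\alpha_t,\tilde s_t^-)$ are independent, and $u_t\in\cH$. The length of a syllable has a finite exponential moment.

For $i\le t$ write $x_i\cdots x_t=s_i^+ws_t^-$, where $w=u_i\cdots u_t$ is the product of everything in between. Almost surely $w\in\cH\setminus\{0\}$. We say that the \emph{test $(i,t)$ succeeds} if
\[
\|wz^-_{\alpha_t}\|\ge\eps\|w\|\quad\text{and}\quad\|z^+_{\beta_i}wz^-_{\alpha_t}\|\ge\eps\|wz^-_{\alpha_t}\|.
\]
In that case $x_{i,t+1}\in\cG$.

\subsection{Pivoting}

\begin{proof}[Proof of Theorem \ref{th:regen}]
We run an algorithm on the syllables. Its state at time $t$ is a stack $m_1<\dots<m_H$ of integers and a cursor $i\le t$ larger than all of them. At time $0$ the stack is empty and $i=0$. Step $t$ performs the test $(i,t)$.
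\begin{itemize}
\item If it succeeds and $i=t$, we push $t$ on the stack and move the cursor to $t+1$.
\item If it succeeds and $i<t$, we only move the cursor to $t+1$.
\item If it fails and the stack is not empty, we remove $m_H$ and move the cursor to $m_H$.
\item If it fails and the stack is empty, the run dies.
\end{itemize}
By induction, the product of the syllables between two consecutive terms of $0,m_1,\dots,m_H,i$ is an empty product or lies in $\cG$. Call a time $t$ \emph{clean} if the run is alive and its cursor is $t$. If $t\ge1$ is clean, then $x_{0,t}\in\cG$.

\emph{Failures are rare.} Fix the outcomes of the steps before $t$, with the run still alive. They determine the cursor $i$. Condition also on all variables except $(\beta_i,\tilde s_i^+)$ and $(\alpha_t,\tilde s_t^-)$. This fixes the matrix $w$ of the test $(i,t)$.

No earlier test involves the syllable $t$. If $i<t$, then $i$ was pushed at step $i$ and removed at step $t-1$, and the steps $i+1,\dots,t-1$ had a cursor larger than $i$. So the only earlier test that involves $(\beta_i,\tilde s_i^+)$ is $(i,i)$, and its success excludes fewer than $r$ values of $\beta_i$. Thus $\alpha_t$ and $\beta_i$ are conditionally independent, $\alpha_t$ is uniform, and $\beta_i$ is uniform on at least $199r$ labels. By Lemma \ref{lem:schottky}, step $t$ fails with conditional probability at most $\frac1{200}+\frac1{199}<\frac1{64}$.

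Let $H_t$ be the height of the stack at time $t$ and $F_t$ the number of failures before step $t$. Every step is a push, except the failures and the steps that follow them. So $H_t\ge t-3F_t$. Summing over the sequences of outcomes gives
\begin{equation}\label{eq:height}
\PP(\text{alive at time }t,\ H_t\le k)\le2^t\,64^{-(t-k)/3}=4^k\,2^{-t}.
\end{equation}
Dying at step $t$ requires $H_t=0$ and one more failure. Hence the event $\cS$ that the run never dies has probability at least $1-2/64$.

\emph{Renewal.} Let $\theta$ be the shift on labelled syllables, and let $t$ be clean. As long as it lives, the run started afresh at $t$ performs the same tests as the original run, and its stack is the part of the original stack above height $H_t$. It dies when the original run first fails at height $H_t$. In particular, if $\theta^{-t}\cS$ occurs, then so does $\cS$.

Let $\tau$ be the first clean time $t\ge1$ such that $\theta^{-t}\cS$ occurs. On $\cS$ we have $H_1=1$, and by \eqref{eq:height} there is almost surely a last time $t^*\ge1$ with $H_{t^*}\le1$. Step $t^*$ is a push, so $t^*$ is clean, and the run started at $t^*$ survives. Thus $\tau\le t^*$, and $\tau$ has an exponential tail under $\PP(\cdot\mid\cS)$.

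Let $A_t$ be the event that $t$ is clean and that all runs started at clean times in $[1,t)$ are dead at time $t$. It depends only on the first $t$ syllables. We claim that
\[
\{\tau=t\}=A_t\cap\theta^{-t}\cS.
\]
The right side is clearly contained in the left. Conversely, suppose that $\tau=t$ and that the run started at a clean time $t'\in[1,t)$ is alive at time $t$. Then $t$ is clean for that run too, so it survives. This contradicts the minimality of $\tau$.

It follows that, under $\PP(\cdot\mid\cS)$, the sequence shifted by $\tau$ is independent of the first $\tau$ syllables and again has law $\PP(\cdot\mid\cS)$. By iteration, under this law the syllables group into i.i.d.\ words $\tilde h_0,\tilde h_1,\dots$ of law
\[
\mu=\sum_{t\ge1}\PP\bigl(A_t\cap\{\tilde x_0\odot\dots\odot\tilde x_{t-1}\in\cdot\,\}\bigr).
\]

\emph{Properties of $\mu$.} If $L_0>n$, then either $\tau>cn$ or the first $\lfloor cn\rfloor$ syllables have total length more than $n$. For small $c$, both events have exponentially small probability. So $L_0$ has a finite exponential moment.

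The products $h_i$ lie in $\cG$, so Lemma \ref{lem:pingpong} gives \eqref{eq:align}. The products $h_{i,j}$ lie in $\cH$ and almost surely have rank at least $r$, hence exactly $r$. The index $-1$ is covered by absolute continuity. This proves \eqref{reg:align}.

Let $F$ be a bounded measurable function of finitely many letters. The concatenation of the syllables is a finite shift of a $\nu^{\otimes\NN}$ sequence. So the Birkhoff averages of $F$ along it converge to $\int F\,d\nu^{\otimes\NN}$ almost surely, also under $\PP(\cdot\mid\cS)$. By the ergodic theorem for $(\tilde h_i)$, the same averages converge to
\[
\frac1{\EE L_0}\,\EE\sum_{j=0}^{L_0-1}F\bigl(\tilde h_0\odot\tilde h_1\odot\cdots\text{ without its first $j$ letters}\bigr).
\]
The equality of the two limits is \eqref{reg:law}.

For \eqref{reg:atoms}, extend $\tilde g$ by fewer than $\ell$ letters to a concatenation of fillers. Take a syllable with these fillers, and with labels for which the test $(0,0)$ succeeds. It has positive probability and realizes $A_1$, so it is an atom of $\mu$.
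\end{proof}

\subsection{Loss of memory}

The next lemma is used only for Theorem \ref{th:criterion}. If $g\overline\gamma_n\ne0$ almost surely for all $n$, we put $X_n(g)=\kappa(g\overline\gamma_{n+1})-\kappa(g\overline\gamma_n)$.

\begin{Lem}\label{lem:memory}
Uniformly over such matrices $g,g'\in\cH\Gamma$,
\[
\PP\bigl(|X_n(g)-X_n(g')|>2C_0\bigr)\le Ce^{-cn}.
\]
\end{Lem}

\begin{proof}
Build $(\gamma_n)$ from markers and fillers. Let $k=\lfloor c'n\rfloor$, with $c'$ so small that the first $k$ markers lie within the first $n$ letters, except with probability $Ce^{-cn}$.

Fix $0\le l\le n$, and consider the two prefixes that end $l$ and $l+1$ letters after the $k$-th marker. Each of the first $k$ markers splits their products as $us^-s^+u'$ and $us^-s^+u''$. Here $gu,g'u\in\cH$ and $u',u''\in\cH\Gamma$. Call the marker left-bad if $\|wz_\alpha^-\|<\eps\|w\|$ for some $w\in\{gu,g'u\}$. Call it right-bad if $\|z_\beta^+w\|<\eps\|w\|$ for some $w\in\{u',u''\}$.

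By Lemma \ref{lem:schottky}, given everything to the left of $\tilde s^-$, the marker is left-bad with probability at most $1/100$. So at least $k/2$ markers are left-bad with probability at most $2^k100^{-k/2}=5^{-k}$. Conditioning from the right gives the same bound for right-bad markers.

Hence, outside an event of probability $2(n+1)5^{-k}$, for every $l\le n$ some marker is neither left-bad nor right-bad. Use the value of $l$ for which the prefixes have lengths $n$ and $n+1$. By Lemma \ref{lem:pingpong}(2), both $X_n(g)$ and $X_n(g')$ are within $C_0$ of $\kappa(u'')-\kappa(u')$.
\end{proof}

\section{Study of the block process}\label{sec:blocks}

The process $\kappa(h_{i,j})$ is almost additive in the sense of \cite[Section~3]{Pen26}. Central limit theorems for such processes are proved there and in \cite{MS20}. We need estimates that remain uniform when the law of the blocks is truncated, so we give direct proofs.

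Call a law on non-empty words \emph{aligned} if its length is square integrable and if, for i.i.d.\ words $(\tilde h_i)_{i\ge0}$ of this law, the products $h_{i,j}$ are almost surely non-zero and satisfy \eqref{eq:align}. The law $\mu$ is aligned. Conditioning an aligned law, or concatenating $b$ independent copies, gives an aligned law. In Sections \ref{sec:mart} and \ref{sec:gauss} we fix any aligned law, and the constants depend only on $C_0$ unless stated otherwise.

\subsection{Martingale approximation}\label{sec:mart}

Put $Y_i=\kappa(h_i)$ and $R_{i,j}=\kappa(h_{i,j})-(Y_i+\dots+Y_{j-1})$.

\begin{Lem}\label{lem:mart}
There is $\delta$ with $|\delta|\le C_0$ and $|\EE R_{0,k}-k\delta|\le C_0$ for all $k$. For fixed $k$, the martingale
\[
M_j=\EE(R_{0,k}\mid\tilde h_0,\dots,\tilde h_{j-1})-\EE R_{0,k}\qquad(0\le j\le k)
\]
has increments bounded by $2C_0$, and $|R_{0,j}-j\delta-M_j|\le3C_0$.
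\end{Lem}

\begin{proof}
By \eqref{eq:align}, $|R_{0,k}-R_{0,j}-R_{j,k}|\le C_0$. So $k\mapsto\EE R_{0,k}$ is additive up to $C_0$, and by Fekete's lemma it is within $C_0$ of a linear map $k\mapsto k\delta$. Since $R_{0,1}=0$, we have $|\delta|\le C_0$. The last claim follows by taking conditional expectations in the same inequality. Finally $R_{0,k}-R_{0,j}-R_{j+1,k}\in[-2C_0,0]$, and the two subtracted terms do not contribute to $M_{j+1}-M_j$.
\end{proof}

When $\EE Y_0^2<\infty$, we define
\begin{gather*}
\lambda=\frac{\EE Y_0+\delta}{\EE L_0},\qquad\xi_i=Y_i+\delta-\lambda L_i,\qquad W_{i,j}=\kappa(h_{i,j})-\lambda(L_i+\dots+L_{j-1}),\\
s=1+\|\xi_0\|_2,\qquad v=\bigl\|(|\xi_0|-2C_0)^+\bigr\|_2 .
\end{gather*}
The $\xi_i$ are i.i.d.\ and centred, and
\begin{equation}\label{eq:W}
W_{0,j}=\xi_0+\dots+\xi_{j-1}+(R_{0,j}-j\delta).
\end{equation}

\begin{Lem}\label{lem:L2}
If $\EE Y_0^2<\infty$, then $|\EE W_{0,k}|\le C_0$ and $\Var(W_{0,k})\ge kv^2$. For $1\le l\le k$,
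\[
\Bigl\|\max_{i,j\in[k-l,k+l]}|W_{0,i}-W_{0,j}|\Bigr\|_2\le Cs\sqrt l.
\]
\end{Lem}

\begin{proof}
The first claim follows from \eqref{eq:W}. The variable $W_{0,k}-\EE W_{0,k}$ is the sum of the martingale differences $\xi_j+M_{j+1}-M_j$. Each has modulus at least $(|\xi_j|-2C_0)^+$, which gives the second claim. By Lemma \ref{lem:mart} and Doob's inequality, $\|\max_{j\le2l}|W_{0,j}|\|_2\le Cs\sqrt l$. The third claim follows because $W_{0,j}$ is within $C_0$ of $W_{0,k-l}+W_{k-l,j}$.
\end{proof}

\subsection{Gaussian approximation}\label{sec:gauss}

\begin{Prop}\label{prop:clt}
If $\EE Y_0^2<\infty$, then $W_{0,k}/\sqrt k$ converges in law to $\mathcal N(0,\sigma_*^2)$ for some $\sigma_*\ge v$. If $\sigma_*=0$, then $|W_{0,k}|\le3C_0$ almost surely for all $k$.
\end{Prop}

\begin{proof}
Concatenating $b$ blocks does not change $\lambda$, which is the limit of $\EE\kappa(h_{0,k})/(k\,\EE L_0)$. Let $\xi_i^{(b)}$ be the variables $\xi_i$ of the concatenated law, and let $\sigma_b=\|\xi_0^{(b)}\|_2/\sqrt b$. By \eqref{eq:W} and Lemma \ref{lem:mart} for that law,
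\[
\limsup_{k\to\infty}\frac1{\sqrt k}\Bigl\|W_{0,k}-\sum_{i<\lfloor k/b\rfloor}\xi_i^{(b)}\Bigr\|_2\le\frac C{\sqrt b}.
\]
Hence $(\sigma_b)$ is a Cauchy sequence, its limit satisfies $\sigma_*^2=\lim\Var(W_{0,k})/k\ge v^2$, and the classical Central Limit Theorem gives the convergence in law. If $\sigma_*=0$, Lemma \ref{lem:L2} for the concatenated law gives $|\xi_0^{(b)}|\le2C_0$, whence $|W_{0,b}|\le3C_0$.
\end{proof}

\begin{Prop}\label{prop:BE}
Assume that $\EE Y_0^2<\infty$, $|\xi_0|\le B$ and $v\ge c_0s$, with $c_0>0$. For every $k\ge1$ there is $a\ge cs\sqrt k$ such that, for every random index $k^*\ge0$,
\[
\sup_t\bigl|\PP(W_{0,k^*}\le at)-\Phi(t)\bigr|\le C\Bigl(k^{-1/12}+\frac B{s\sqrt k}\Bigr)+\PP\bigl(|k^*-k|>k^{3/4}\bigr).
\]
The constants depend only on $C_0$ and $c_0$.
\end{Prop}

\begin{proof}
Let $b=\lfloor k^{3/4}\rfloor$, $l=\lfloor k/b\rfloor$ and $U_i=W_{ib,(i+1)b}-\EE W_{0,b}$. The $U_i$ are i.i.d.\ and centred. By Lemma \ref{lem:L2}, $\EE U_0^2\ge c_0^2bs^2$. By \eqref{eq:W} and Azuma's inequality for the martingale of Lemma \ref{lem:mart},
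\[
\EE U_0^4\le C(b^2s^4+bB^2s^2).
\]
Let $a^2=l\,\EE U_0^2$. By the Berry--Esseen and Cauchy--Schwarz inequalities, the distribution function of $a^{-1}\sum_{i<l}U_i$ differs from $\Phi$ by at most
\[
\frac{C\,\EE|U_0|^3}{(\EE U_0^2)^{3/2}\sqrt l}\le\frac{C(\EE U_0^4)^{1/2}}{\EE U_0^2\,\sqrt l}\le C\Bigl(k^{-1/8}+\frac B{s\sqrt k}\Bigr).
\]
We have $|W_{0,lb}-\sum_{i<l}U_i|\le2C_0l$ and $|lb-k|\le b$. By Lemma \ref{lem:L2}, the maximum of $|W_{0,j}-\sum_{i<l}U_i|$ over $|j-k|\le b$ has $\mathrm L^2$ norm at most $Csk^{3/8}\le Cak^{-1/8}$. It exceeds $ak^{-1/12}$ with probability at most $Ck^{-1/12}$. Since $\Phi$ is Lipschitz, the result follows.
\end{proof}

\subsection{From blocks to letters}\label{sec:letters}

We return to the law $\mu$ and realize $(\gamma_n)$ as in Theorem \ref{th:regen}\eqref{reg:law}. Put $T_{-1}=-J$ and $T_{k+1}=T_k+L_k$, so that $h_k=\gamma_{T_k,T_{k+1}}$ for $k\ge0$. Let $k_n<n$ be the index with $T_{k_n}\le n<T_{k_n+1}$. By Chebyshev's inequality, $(k_n-n/\EE L_0)/\sqrt n$ is tight. In statements about tightness and limits in law we ignore the event $k_n<1$, whose probability tends to $0$.

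We will use the following fact several times. If $\rk(ug)=\rk g$, then $u$ is injective on $\im g$, so
\begin{equation}\label{eq:rank}
\sup\bigl\{|\kappa(ugz)-\kappa(gz)|:z\in\End(E),\ gz\ne0\bigr\}<\infty .
\end{equation}
The same holds for multiplication on the right.

\begin{Lem}\label{lem:edges}
We have $\PP(L_{k_n}>j)\le Ce^{-cj}$ uniformly in $n$. The sequences $S_n-\kappa(h_{0,k_n})$ and $n-(L_0+\dots+L_{k_n-1})$ are tight.
\end{Lem}

\begin{proof}
For $k\ge0$ the time $T_k$ is independent of $(\tilde h_k,\tilde h_{k+1})$. Moreover $\sum_k\PP(T_k\in I)\le\#I$ for every set of integers $I$. Summing over the value of $k_n$ gives, for non-negative $F$ and $G$,
\[
\EE\bigl(F(\tilde h_{k_n});k_n\ge0\bigr)\le\EE\bigl(L_0F(\tilde h_0)\bigr),\quad
\EE\bigl(G(\tilde h_{k_n-1},\tilde h_{k_n});k_n\ge1\bigr)\le\EE\bigl(L_1G(\tilde h_0,\tilde h_1)\bigr).
\]
The first bound and the exponential tail of $L_{-1}$ give the claims on lengths.

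Next, $\overline\gamma_n=\gamma_{0,T_0}\,h_{0,k_n}\,\gamma_{T_{k_n},n}$. The blocks have rank $r$, and all products of consecutive letters have rank at least $r$. By \eqref{eq:rank}, removing the left factor changes $\kappa$ by at most a finite random variable that does not depend on $n$. Removing the right factor changes it by at most a finite function of $(\tilde h_{k_n-1},\tilde h_{k_n})$. The latter is tight by the second bound.
\end{proof}

\section{On the Generalized Central Limit Theorem}\label{sec:gclt}

In this section we prove Theorems \ref{th:general} and \ref{th:criterion}, in the setting of Section \ref{sec:letters}. We will see that case (a) is exactly the case $\EE Y_0^2<\infty$.

We use Esseen's concentration inequality \cite{Ess68}: if $(y_i)$ are i.i.d.\ and $\overline y_k=\sum_{i<k}y_i$, then for all $t>0$,
\begin{equation}\label{eq:esseen}
\sup_u\PP(|\overline y_k-u|\le t)\le C\Bigl(k\,\EE\min\{(y_0-y_1)^2/t^2,1\}\Bigr)^{-1/2},
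\end{equation}
where $C$ is an absolute constant.

\begin{proof}[Proof of Theorem \ref{th:general}]
Let $\vartheta=1/\EE L_0$ and $k=\lfloor\vartheta n\rfloor$.

Suppose that $\EE Y_0^2<\infty$. By Lemma \ref{lem:edges}, $S_n-n\lambda-W_{0,k_n}$ is tight. By Lemma \ref{lem:L2} with $l=\lfloor k^{3/4}\rfloor$, the ratio $(W_{0,k_n}-W_{0,k})/\sqrt n$ tends to $0$ in probability. Proposition \ref{prop:clt} gives (a), with $\sigma^2=\vartheta\sigma_*^2$.

Suppose that $\EE Y_0^2=\infty$. Put $y_i=Y_i+\delta$ and $\psi(t)=\EE\min\{y_0^2/t^2,1\}$. The function $\psi$ is positive and continuous, with $\psi(t)\to0$ and $t^2\psi(t)\to\infty$. Fix $K>0$, and for large $n$ choose $t_n$ with $n\psi(t_n)=K$. Then $t_n/\sqrt n\to\infty$. We have
\[
S_n-\overline y_k=\bigl(S_n-\kappa(h_{0,k_n})\bigr)+\bigl(R_{0,k_n}-k_n\delta\bigr)+\bigl(\overline y_{k_n}-\overline y_k\bigr).
\]
The first term is tight. The second is $O(\sqrt n)$ in probability, by Lemma \ref{lem:mart} and Doob's inequality. For the third, Cauchy--Schwarz gives, for every $A>0$,
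\[
\sqrt n\;\EE\min\{|y_0|/t_n,1\}\le A\sqrt n/t_n+\sqrt{K\,\PP(|y_0|>A)} .
\]
So the left side tends to $0$. Hence the sum of $|y_i|/t_n$ over any deterministic set of $O(\sqrt n)$ indices tends to $0$ in probability. As $(k_n-k)/\sqrt n$ is tight, we conclude that $(S_n-\overline y_k)/t_n\to0$ in probability.

Choose $A$ with $\PP(|y_1|\le A)\ge1/2$. The expectation in \eqref{eq:esseen} is then at least $\psi(t)/4-A^2/(2t^2)$, which exceeds $\psi(t)/8$ for large $t$. Therefore $\sup_u\PP(|\overline y_k-u|\le t_n)\le CK^{-1/2}$ for large $n$. Both suprema in (b) thus have upper limit at most $CK^{-1/2}$, and $K$ is arbitrary.

The second limit in (b) excludes (a). Finally, $\lfloor\vartheta n\rfloor$ runs through all non-negative integers, and non-degenerate limits of normalized i.i.d.\ sums are stable. This gives the last assertion in case (b). In case (a) it follows from convergence of types if $\sigma>0$, and there is no such limit if $\sigma=0$.
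\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Write $I_i=[T_i,T_{i+1})$. Let $g$ be either the identity or the product of an independent word of law $\nu^0$, and put $X_n=X_n(g)$. By \eqref{eq:rank} and \eqref{eq:align}, there is a finite random variable $Z$ such that
\begin{equation}\label{eq:blocksum}
\Bigl|Y_i-\sum_{n\in I_i}X_n\Bigr|\le Z\qquad\text{for all }i\ge1.
\end{equation}

\emph{Assume that $\EE Y_0^2<\infty$.} Take $g=\mathrm{Id}$ and let $K_i=\sum_{n\in I_i}\kappa^+(\gamma_n)$. The definition of $J$, Cauchy--Schwarz and the independence of the letters give
\[
\frac{\EE K_0^2}{2\,\EE L_0}\le\sum_{j\ge0}\EE\bigl(\kappa^+(\gamma_0)\kappa^+(\gamma_j)\one_{T_0>j}\bigr)\le\EE\bigl(\kappa^+(\gamma_0)^2\bigr)\sum_{j\ge0}\PP(T_0>j)^{1/2}<\infty .
\]
Since $X_n\le\kappa^+(\gamma_n)$, \eqref{eq:blocksum} yields $\sum_{n\in I_i}|X_n|\le|Y_i|+2K_i+Z$. Squaring and applying the law of large numbers gives \eqref{eq:qv}.

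\emph{Assume \eqref{eq:qv}.} Now let $g$ be the product of a word of law $\nu^0$. Then
\[
Q=\limsup_{n\to\infty}\Bigl(\frac1n\sum_{k<n}X_k^2\Bigr)^{1/2}
\]
is almost surely finite, by absolute continuity. Let $\cF_k=\sigma(g,\gamma_0,\dots,\gamma_k)$. A superscript $(k)$ will mean that $g,\gamma_0,\dots,\gamma_k$ have been replaced by independent copies. The resulting variables keep their laws and are independent of $\cF_k$. By Lemma \ref{lem:memory}, for $n>k$ the event $\mathcal B_{k,n}=\{|X_n-X_n^{(k)}|>2C_0\}$ satisfies
\begin{equation}\label{eq:memory}
\PP(\mathcal B_{k,n}\mid\cF_k)\le Ce^{-c(n-k)} .
\end{equation}
By Borel--Cantelli, $|Q-Q^{(k)}|\le2C_0$. Choose $A$ with $\PP(Q\le A)\ge1/2$. Then $\PP(Q\le A+2C_0\mid\cF_k)\ge1/2$ for all $k$, and L\'evy's zero-one law gives $Q\le A+2C_0$ almost surely.

Fix $t>0$ and let $u_n=\min\{|X_n|,t\}$. The reverse Fatou lemma gives
\begin{equation}\label{eq:cesaro}
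\limsup_{n\to\infty}\frac1n\sum_{k<n}\EE u_k^2\le(A+2C_0)^2 .
\end{equation}
Write $k\sim n$ when $k$ and $n$ lie in the same interval $I_i$. By Lemma \ref{lem:edges}, $\PP(k\sim n)\le Ce^{-c|n-k|}$. For $k<n$, the variable $u_k$ is $\cF_k$-measurable and hence independent of $u_n^{(k)}$. Cauchy--Schwarz and \eqref{eq:memory} give
\begin{align*}
\EE(u_ku_n\one_{k\sim n})&\le\bigl\|u_k(u_n^{(k)}+2C_0)\bigr\|_2\,\PP(k\sim n)^{1/2}+\|u_k\one_{\mathcal B_{k,n}}\|_2\,\|u_n\|_2\\
&\le Ce^{-c(n-k)}\|u_k\|_2\,(1+\|u_n\|_2).
\end{align*}
Sum over all pairs of indices below $n$, and use \eqref{eq:cesaro} and Fatou's lemma. With $C$ independent of $t$, we get
\[
\EE\Biggl(\liminf_{n\to\infty}\frac1n\sum_{1\le i<k_n}\Bigl(\sum_{j\in I_i}u_j\Bigr)^2\Biggr)\le C .
\]
By \eqref{eq:blocksum}, $\min\{|Y_i|,t\}\le Z+\sum_{j\in I_i}u_j$. By the law of large numbers, the lower limit above is at least $\vartheta\bigl(\frac12\EE\min\{Y_0^2,t^2\}-Z^2\bigr)$. Restricting to an event $\{Z\le z\}$ of positive probability, we see that $\EE\min\{Y_0^2,t^2\}$ is bounded in $t$. So $\EE Y_0^2<\infty$.
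\end{proof}

\section{On finitely supported measures}\label{sec:finite}

In this section we prove Theorem \ref{th:gap}, then Theorem \ref{th:finite} and Corollary \ref{cor:generic}.

\subsection{The gap principle}

Too many polynomials in $m$ variables must satisfy an algebraic relation, and numbers of very different sizes cannot satisfy one. This is the reason why the rank of a valuation is controlled by a transcendence degree \cite{Abh56}. The next lemma makes it quantitative, by the box principle as it is used in transcendence theory.

\begin{Lem}\label{lem:gap}
Let $m,N\ge1$ be integers, $k=m+2$ and $A=2(3kN)^{m+1}$. Let $P_1,\dots,P_k$ be integer polynomials in $m$ variables, of degree at most $N$, whose coefficients have $\ell^1$ norm at most $e^N$. Let $\zeta\in\KK^m$ be such that $|P_i(\zeta)|=e^{-t_i}$ with $t_i$ finite. Then we cannot have both $t_1\ge1$ and $t_{i+1}\ge At_i$ for all $i<k$.
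\end{Lem}

\begin{proof}
Consider the $A^k$ products $P^a=P_1^{a_1}\cdots P_k^{a_k}$ with $0\le a_i<A$. The sum of any subfamily has degree at most $kAN$, and its coefficients are bounded by $A^ke^{kAN}\le e^{2kAN}$. It is therefore described by at most $(2kAN)^m$ integers, each with at most $e^{3kAN}$ possible values. The number of possible sums is at most
\[
\exp\bigl((3kAN)^{m+1}\bigr)=\exp(A^k/2)<2^{A^k}.
\]
So two subfamilies have the same sum. This gives a relation $\sum_ac_aP^a=0$ with $c_a\in\{-1,0,1\}$ not all zero.

Assume the stated inequalities. Let $a\ne a'$, and let $i$ be the largest index at which they differ. Since $(A-1)t_j\le t_{j+1}-t_j$,
\[
\Bigl|\sum_j(a_j-a'_j)t_j\Bigr|\ge t_i-(A-1)\sum_{j<i}t_j\ge t_1\ge1 .
\]
Thus the numbers $|P^a(\zeta)|$ are non-zero, and any two differ by a factor at least $e$. As $\sum_{j\ge1}e^{-j}<1$, the largest non-zero term of $\sum_ac_aP^a(\zeta)$ exceeds the sum of the others in absolute value. This contradicts the relation.
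\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Let $\zeta\in\KK^m$ list the entries of the given matrices. For a non-zero product $g$ of at most $N$ of them, let $e^{-t(g)}$ be the largest absolute value of an entry. That entry is the value at $\zeta$ of a sum of at most $d^N$ monomials of degree at most $N$. So Lemma \ref{lem:gap} applies with $dN$ in place of $N$, and $A\le CN^{m+1}$.

Let $t_1$ be the least value $t(g)\ge1$, and let $t_{i+1}$ be the least value $t(g)\ge At_i$. By the lemma, this sequence has at most $m+1$ terms. Every $t(g)$ therefore lies in $[0,1)$ or in one of at most $m+1$ intervals $[t_i,At_i)$. Finally, the ratio of $1+|\kappa(g)|$ to $\max\{1,t(g)\}$ lies between two positive constants that depend only on $d$.
\end{proof}

\subsection{Gaussian approximation away from the exceptional times}

We write $\rho$ for the spectral radius, and we regard $Y$, $L$ and $\xi$ as functions of a word.

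\begin{Lem}\label{lem:two}
In case \textup{(2)} of Theorem \ref{th:finite}, the law $\mu$ has two atoms $\tilde w_1,\tilde w_2$ such that
\[
\max_{i=1,2}|Y(\tilde w_i)-\lambda L(\tilde w_i)|\ge3C_0+1\qquad\text{for every }\lambda\in\RR .
\]
\end{Lem}

\begin{proof}
No product is nilpotent, so spectral radii are positive. By assumption there are words $\tilde g_1,\tilde g_2$ with products of rank $r$ for which the numbers $\lambda_i=\log\rho(g_i)/L(\tilde g_i)$ differ. By Theorem \ref{th:regen}\eqref{reg:atoms}, for every $j$ there is an atom $\tilde u\odot\tilde g_i^{\odot j}\odot\tilde u'$, with $\tilde u,\tilde u'$ in a fixed finite set. The matrices $ug_i$ and $g_iu'$ have rank $r$, so \eqref{eq:rank} gives $\kappa(ug_i^ju')=\kappa(g_i^j)+O(1)$. Along these atoms, $L\to\infty$ and $Y/L\to\lambda_i$. Since $\lambda_1\ne\lambda_2$, it suffices to take $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
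(1) Let $g$ be the product of a concatenation of atoms of $\mu$, of total length $n$. It has rank $r$, and \eqref{eq:align} gives $j(\kappa(g)-C_0)\le\kappa(g^j)\le j\kappa(g)$. So $\kappa(g)$ is within $C_0$ of $\log\rho(g)=n\lambda$. We conclude with Lemma \ref{lem:edges}.

(2) Multiplying all the matrices by one scalar does not change $D_n$, so we assume that they have norm at most $1$. The constants below depend on $\nu$, but not on $x$ or $n$.

\emph{The windows.} Fix $x\ge3$. Let $N=\lceil C\log x\rceil$, with $C$ so large that $\PP(L_0>N)$ and $\PP(L_{-1}>N)$ are at most $x^{-2}$. Take $\tau_0,\dots,\tau_{m+1}$ and $\Lambda=CN^{m+1}$ from Theorem \ref{th:gap}. Define sets of words and their masses by
\[
\cA_j=\{L\le N,\ \tau_j\le1+|Y|\le\Lambda\tau_j\},\qquad p_j=\mu(\cA_j).
\]
These sets cover the atoms of length at most $N$. After increasing the constants in $N$ and $\Lambda$, we may assume that $\cA_0$ contains the two atoms of Lemma \ref{lem:two}. In particular $p_0\ge c$. For $j\ge1$ we set $n_j=1/p_j$.

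\emph{Truncation.} Fix $n\le x$. Since $D_n\le1$, we may assume that $n$ exceeds any given constant. Put
\[
\omega=\min\Bigl\{n,\ \min_{j\ge1}\max\Bigl\{\frac n{n_j},\frac{n_j}n\Bigr\}\Bigr\}\ge1 .
\]
Call $j$ \emph{active} if $j=0$ or $np_j\ge1$. Then $np_j\ge c\omega$ for active $j$, and $np_j\le1/\omega$ for the others. Let $\cA$ be the union of the active $\cA_j$. We have
\[
\mu(\cA^c)\le x^{-2}+\frac{m+1}{n\omega}\le\frac C{n\omega},\qquad\PP(\tilde h_{-1}\notin\cA)\le x^{-2}+N\mu(\cA^c).
\]
So the event $\Omega$ that $\tilde h_{-1},\tilde h_0,\dots,\tilde h_n$ all lie in $\cA$ has probability at least $1-CN/\omega$.

Let $\mu'=\mu(\cdot\mid\cA)$. It is aligned, and $\mu'\le C\mu$. Replace each $\tilde h_i\notin\cA$, $i\ge0$, by an independent word of law $\mu'$. This gives an i.i.d.\ sequence of law $\mu'$, which on $\Omega$ agrees with the original one up to index $n$. From now on $\lambda,\xi,W,s,v$ refer to this sequence.

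\emph{Size of the summands.} Let $j$ be the active index for which $\tau_j$ is largest. On $\cA$ we have $|Y|\le\Lambda\tau_j$ and $L\le N$. Hence $|\lambda|\le C\Lambda\tau_j$ and
\[
|\xi_0|\le B:=CN\Lambda\tau_j .
\]

\emph{Size of the variance.} The atoms $\tilde w_1,\tilde w_2$ have $\mu'$-mass at least $c$, and $|\xi|\ge2C_0+1$ on one of them. So $v\ge c$. Since $s\le1+2C_0+v$, we get $v\ge c_0s$ with $c_0$ independent of $x$ and $n$.

Also $|\xi(\tilde w_1)|\le Cs$, which gives $|\lambda|\le Cs$. As $\mu'\le C\mu$, the norm $\|L\|_{\mathrm L^2(\mu')}$ is bounded. Using $Y=\xi+\lambda L-\delta$, we obtain
\[
\tau_j\sqrt{p_j}\le\bigl\|1+|Y|\bigr\|_{\mathrm L^2(\mu')}\le s+|\lambda|\,\|L\|_{\mathrm L^2(\mu')}+C_0\le Cs .
\]
The uncontrolled scale $\tau_j$ therefore cancels:
\begin{equation}\label{eq:lindeberg}
\frac B{s\sqrt n}\le\frac{CN\Lambda}{\sqrt{np_j}}\le\frac{CN^{m+2}}{\sqrt\omega}.
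\end{equation}

\emph{Conclusion.} Let $k=\lfloor n/\int L\,d\mu'\rfloor$, so that $cn\le k\le n$. Chebyshev's inequality for the lengths of the modified sequence and for $T_0$ gives
\[
\PP\bigl(\Omega\cap\{|k_n-k|>k^{3/4}\}\bigr)\le Cn^{-1/2}.
\]
All letters have norm at most $1$, so for $k_n\ge0$ we have
\[
\kappa(h_{-1,k_n+1})\le S_n\le\kappa(h_{0,k_n}).
\]
On $\Omega$, the two bounds differ by at most $2\Lambda\tau_j+2C_0$, and $n$ differs from $L_0+\dots+L_{k_n-1}$ by at most $2N$. So $|S_n-n\lambda-W_{0,k_n}|\le CB$ on $\Omega\cap\{k_n\ge0\}$.

Apply Proposition \ref{prop:BE} with $k^*=\max\{k_n,0\}$. The error $CB$ adds at most $CB/a\le CB/(s\sqrt n)$ to the distance between distribution functions. With \eqref{eq:lindeberg} we get
\[
D_n\le C\Bigl(n^{-1/12}+\frac B{s\sqrt n}+\frac N\omega\Bigr)\le C\bigl(n^{-1/12}+N^{m+2}\omega^{-1/2}\bigr),
\]
which implies \eqref{eq:main}.

If $n\in\mathcal E$ and $n\le x$, then $D_n>1/\log x$. By \eqref{eq:main}, $n$ is then within a factor $C(\log x)^C$ of one of $1,n_1,\dots,n_{m+1}$. Summing $1/n$ over these $m+2$ ranges gives \eqref{eq:density}. In particular $D_n\to0$ along a subsequence, and the last assertion follows from convergence of types.
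\end{proof}

\subsection{Algebraic and typical entries}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
It suffices to show that $\nu$ is as in Theorem \ref{th:finite}(2) and that
\begin{equation}\label{eq:dioph}
|\kappa(g)|\le Cn^3\qquad\text{for every product $g$ of length $n$.}
\end{equation}
Indeed, \eqref{eq:dioph} gives $\EE Y_0^2<\infty$, which is case (a) of Theorem \ref{th:general}, and Lemma \ref{lem:two} gives $\sigma_*\ge v>0$. For algebraic entries, Liouville's inequality bounds the non-zero entries of a product of length $n$ below by $e^{-Cn}$. This proves (1).

For (2), write $A_i=U_iV_i$, where $U_i$ is a $d\times r_i$ matrix and $V_i$ is an $r_i\times d$ matrix. On factors of full rank this parametrization is a surjective submersion. So it suffices to argue for almost every value of the vector $\zeta\in\RR^b$ of entries of the $U_i$ and $V_i$. Assume that $r_1$ is the least of the ranks.

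\emph{The rank.} When each $A_i$ is the projection onto the first $r_i$ coordinates, every product has rank at least $r_1$. So the same is true for almost every $\zeta$. Then $r=r_1$ and $\an=A_1$ is an anchor.

\emph{The core.} In the basis given by the columns of $U_1$, the core contains the invertible matrices $G=(V_1U_1)^2$ and $H=(V_1A_2U_1)(V_1U_1)$. For each $j\ge1$, the condition that $G^j$ and $H^j$ generate the full matrix algebra is Zariski open in $\zeta$. It holds when $G$ is diagonal with distinct positive entries and $H$ has positive entries, which can be arranged because $r_2\ge r$. So for almost every $\zeta$ it holds for all $j$.

Suppose that a non-zero orbit of the semi-group generated by $G$ and $H$ lies in a finite union of proper subspaces. The smallest such union is invariant, so $G$ and $H$ permute its components of maximal dimension. Then $G^j$ and $H^j$ have a common non-trivial invariant subspace for some $j$, a contradiction. The same argument applies to the transposes. So the core is strongly irreducible.

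\emph{The spectral radii.} The equality $\rho(A_1)^2=\rho(tA_1A_2)$ holds for only one $t>0$. Scaling $U_2$ and using Fubini's theorem, we find that $\rho(A_1)\ne\rho(A_1A_2)^{1/2}$ almost everywhere. So we are in case (2).

\emph{The bound \eqref{eq:dioph}.} Let $P$ be a non-zero integer polynomial in $b$ variables of degree at most $N$, and let $0<\epsilon<1$. In a fixed cube, the set $\{|P|<\epsilon^b\}$ has measure at most $CN\epsilon^{1/N}$. This follows by induction on $b$. Where the leading coefficient in the last variable has modulus at least $\epsilon^{b-1}$, the inequality forces that variable to be within $\epsilon^{1/N}$ of one of at most $N$ roots.

The product of each of the $k^n$ words of length $n$ has an entry that is a non-zero integer polynomial in $\zeta$ of degree $2n$. Take $\epsilon=e^{-n^3}$. Since $\sum_nk^nne^{-n^2/2}<\infty$, the Borel--Cantelli lemma gives $\kappa(g)\ge-Cn^3$ for almost every $\zeta$. The upper bound follows from sub-additivity.
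\end{proof}

\end{document}
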